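# Exact universally optimal designs for the interference model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng [*Ann. Statist.* **43** (2015) 501–518] characterized the universally optimal approximate designs for the interference model by a linear system. With uncorrelated errors, $t$ treatments and blocks of size $k$, that system has no solution in exact designs when $t\ge k\ge4$. We give a linear system for each number $n$ of blocks. Whenever it is solvable, its solutions are precisely the universally optimal designs among all designs with $n$ blocks, and it reduces to Zheng's system when the latter has an exact solution. For all $k\ge3$ and $t\ge2$, we prove that it is solvable for a set of $n$ with bounded gaps under a wide class of covariance matrices, including every stationary one with rational correlations. For type-$H$ covariance and $t\ge k\ge 4$, the system is found explicitly for every $n$. In that case we also show, apart from finitely many $t$ for each $k$, that every positive integer has infinitely many multiples $n$ for which no universally optimal design exists.

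## 1. Introduction

In a field trial, the yield of a plot may depend on the treatments on adjacent plots. For linear blocks without guard plots, Kunert and Martin (2000) adapted the method of Kushner (1997) to find optimal approximate designs with $k=3,4$, and Kunert and Mersmann (2011) treated $t\ge k\ge5$. Zheng (2015, Theorem 3) characterized all universally optimal approximate designs by linear equations, for any within-block covariance. Similar characterizations followed for circular blocks [Zheng, Ai and Li (2017)] and two-dimensional blocks [Hedayat, Xu and Zheng (2017)].

These equations certify an exact design only if it attains the approximate optimum. For uncorrelated errors and $t\ge k\ge4$ this never happens, because the optimal proportions are irrational. Earlier work therefore gave efficiency bounds in this range. It left open whether some design is universally optimal among the designs of its own size.

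This paper extends Zheng's theorem to that problem, and shows that such designs exist for a positive proportion of all $n$. For $k=t=5$, sixty blocks suffice. We start from the trace bound of Kushner (1997) and Kunert and Martin (2000) and maximize it over integers. Integer maximization of a trace bound was used for crossover designs by Kunert (1984), Stufken (1991) and Hedayat and Yang (2003, 2004). The main work here is to decide when the integer bound is attained.

Let $\Omega_{n,k,t}$ be the set of all designs with $n$ blocks of size $k\ge3$ and $t\ge2$ treatments. The model is
$$Y_{dij}=\mu+\beta_i+\tau_{d(i,j)}+\lambda_{d(i,j-1)}+\rho_{d(i,j+1)}+\varepsilon_{ij},$$
where neighbor effects from outside the block are zero. The errors have covariance $I_n\otimes\Sigma$ with $\Sigma$ positive definite. Put
$$J_k=1_k1_k',\qquad B_k=I_k-J_k/k,\qquad \tilde B=\Sigma^{-1}-\Sigma^{-1}J_k\Sigma^{-1}/1_k'\Sigma^{-1}1_k .$$
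If $\Sigma$ is of *type-$H$*, that is, $aI_k+b1_k'+1_kb'$, then $\tilde B=B_k/a$.

A treatment sequence $s$ has a $k\times t$ incidence matrix $T_s$. Let $H$ be the $k\times k$ matrix with ones just below the diagonal and zeros elsewhere. With $(G_0,G_1,G_2)=(T_s,HT_s,H'T_s)$, define $C_{sij}=G_i'\tilde BG_j$ and
$$E_{s00}=C_{s00},\qquad E_{s01}=E_{s10}'=(C_{s01}\ \ C_{s02}),\qquad E_{s11}=(C_{sij})_{1\le i,j\le2}.$$
A design $d$ uses $s$ in $n_s$ blocks, and a measure $\xi$ gives it weight $p_s$. For a quantity indexed by sequences, a subscript $d$ or $\xi$ denotes its sum with weights $n_s$ or $p_s$. The information matrix for $\tau$ is
$$C_d=E_{d00}-E_{d01}E_{d11}^+E_{d10}.$$

Following Kiefer (1975), $d$ is *universally optimal in* $\Omega_{n,k,t}$ if it maximizes $\Phi(C_d)$ there for every concave, permutation invariant $\Phi$ with $\Phi(bC)$ nondecreasing in $b>0$. This includes the $A$-, $D$-, $E$- and $T$-criteria.

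Section 2 derives the linear system, and Section 3 proves that it has solutions. Section 4 makes it explicit for type-$H$ covariance. Section 5 proves the nonexistence result, and Section 6 gives examples.

## 2. The linear equations system for exact designs

For $x\in\mathbb R^2$, let $M(x)=I_k+x_1H+x_2H'$ and $W(x)=M(x)'\tilde BM(x)$. With $K_s=T_sT_s'$, define
$$q_s(x)=\operatorname{tr}\{B_tT_s'W(x)T_sB_t\}=\operatorname{tr}\{W(x)(K_s-J_k/t)\}. \tag{1}$$
This quadratic is unchanged by relabeling the treatments. Write $2Q_s$ for its Hessian, and put $q_d^*=\min_xq_d(x)$ and $q_\xi^*=\min_xq_\xi(x)$. A design is *pseudo symmetric* if all $C_{dij}$ are completely symmetric.

We use the following facts from Zheng (2015, Lemmas 2 and 3 and Theorem 2).

* Every $Q_s$ is positive definite, and so is $E_{d11}$ for pseudo symmetric $d$.
* The function $\max_sq_s$ has a unique minimizer $x^*$, with minimum value $y^*=\max_\xi q_\xi^*$.
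* Let $\mathcal T=\{s:q_s(x^*)=y^*\}$. The set $\mathcal P^*=\{\xi:q^*_\xi=y^*\}$ consists of the measures on $\mathcal T$ with $\nabla q_\xi(x^*)=0$.

Let $x_d$ be the minimizer of $q_d$, and define
$$y_n=\max_{d\in\Omega_{n,k,t}}q_d^*\le ny^*,\qquad \mathcal X_n=\{x_d:d\in\Omega_{n,k,t},\ q_d^*=y_n\},$$
$$S_s(x)=E_{s00}+E_{s01}(x\otimes B_t),\qquad Z_s(x)=E_{s10}+E_{s11}(x\otimes B_t).$$

**Lemma 1.** *For all $d$ and $x$,*
$$C_d=S_d(x)+(x\otimes B_t)'Z_d(x)-Z_d(x)'E_{d11}^+Z_d(x), \tag{2}$$
$$\operatorname{tr}C_d=q_d(x)-\operatorname{tr}\{Z_d(x)'E_{d11}^+Z_d(x)\}. \tag{3}$$
*Hence $\operatorname{tr}C_d\le q_d^*$, with equality if and only if $Z_d(x_d)=0$. A pseudo symmetric design has $C_d=q_d^*B_t/(t-1)$.*

*Proof.* The columns of $E_{d10}$, and thus those of $Z_d(x)$, lie in the range of $E_{d11}$. Expanding gives (2). Taking traces and using $C_{di0}1_t=0$ gives (3) and the equality condition.

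The two $t\times t$ blocks of $Z_d(x)$ have zero row sums, and their traces are the components of $\nabla q_d(x)/2$. For pseudo symmetric $d$ they are multiples of $B_t$, so they vanish at $x_d$. ∎

**Theorem 1.** *Let $n,k,t,\Sigma$ be arbitrary. A design $d\in\Omega_{n,k,t}$ has $C_d=y_nB_t/(t-1)$ if and only if, for some $x\in\mathcal X_n$,*
$$\begin{aligned}\sum_sn_s[E_{s00}+E_{s01}(x\otimes B_t)]&=y_nB_t/(t-1),\\ \sum_sn_s[E_{s10}+E_{s11}(x\otimes B_t)]&=0.\end{aligned}\tag{4}$$
*If (4) has a solution in $\Omega_{n,k,t}$, then each of universal, $A$-, $D$- and $E$-optimality in $\Omega_{n,k,t}$ is equivalent to (4).*

*Proof.* By (2), system (4) gives the stated $C_d$. Conversely, if $\operatorname{tr}C_d=y_n$, Lemma 1 gives $q_d^*=y_n$ and $Z_d(x_d)=0$. Then (2) gives (4) with $x=x_d$.

Averaging any $C_d$ over relabelings yields $(\operatorname{tr}C_d)B_t/(t-1)$, and $\operatorname{tr}C_d\le y_n$. So every solution is universally optimal. The harmonic mean, geometric mean and minimum of the $t-1$ eigenvalues of $C_d$ on contrasts are each at most $y_n/(t-1)$. Equality forces $C_d=y_nB_t/(t-1)$, which proves the last assertion. ∎

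**Remark 1.** If some design in $\Omega_{n,k,t}$ is optimal as a measure, then $y_n=ny^*$ and $\mathcal X_n=\{x^*\}$. In that case (4) forces support in $\mathcal T$ and is the system of Zheng's Theorem 3.

## 3. Existence of solutions

Let $\mathcal N$ be the set of $n$ for which (4) is solvable in $\Omega_{n,k,t}$. By Lemma 1, $n\in\mathcal N$ as soon as a pseudo symmetric design has $q_d^*=y_n$. For nonnegative integers $v=(v_s)$, let $d[v]$ be the pseudo symmetric design formed from $v_s$ copies of each of the $t!$ relabelings of each $s$.

A set of positive integers has *bounded gaps* if it meets every interval of positive integers of some fixed length. We use the standard fact that, for any finitely many reals $\theta_i$ and any $\eta>0$, the set of $j$ for which every $j\theta_i$ is within $\eta$ of an integer has bounded gaps.

Below, $c$ and $C$ denote positive constants independent of $n$ and $\eta$. A design not supported on $\mathcal T$ satisfies
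$$q_d^*\le q_d(x^*)\le ny^*-c. \tag{5}$$
A design supported on $\mathcal T$ satisfies
$$ny^*-q_d^*=\tfrac14\nabla q_d(x^*)'Q_d^{-1}\nabla q_d(x^*)\asymp|\nabla q_d(x^*)|^2/n. \tag{6}$$

**Lemma 2.** *Attach to each $s\in\mathcal T$ an integer vector $\kappa_s$ and a real number $f_s$, both invariant under relabeling. Suppose that*

(a) *$\kappa_\xi$ has the same value $\kappa^*$ for all $\xi\in\mathcal P^*$;*

(b) *among designs on $\mathcal T$ with given $n$ and $\kappa_d$, the value $q_d^*$ is a nondecreasing function of $f_d$.*

*Then $\mathcal N$ has bounded gaps.*

*Proof.* Hoffman's (1952) theorem says that the distance to a nonempty polyhedron is at most a constant times the violation of its defining constraints. Applied to $\mathcal P^*$, it gives $|\kappa_d-n\kappa^*|\le C|\nabla q_d(x^*)|$ for designs on $\mathcal T$. By (6),
$$ny^*-q_d^*\ge c|\kappa_d-n\kappa^*|^2/n. \tag{7}$$

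Fix $p\in\mathcal P^*$ and a small $\eta$. Take $j$ and integers $i_s$ with $|jp_s-i_s|<\eta$ for all $s\in\mathcal T$. Then $i_s\ge0$ and $\sum i_s=j$. Let $u$ be a vertex maximizing $\sum u_sf_s$ on the polytope
$$u_s\ge0,\qquad\sum u_s=j,\qquad\sum u_s\kappa_s=\sum i_s\kappa_s .$$
By Cramer's rule, $\nu u$ is integral for some positive integer $\nu$ independent of $j$ and $\eta$. Let $d=d[\nu u]$, which has $n=\nu t!j$ blocks.

By (b), $d$ maximizes $q^*$ among designs on $\mathcal T$ with the same $n$ and $\kappa$. One of these is $d[\nu i]$, whose gradient at $x^*$ has norm at most $C\eta$. Therefore
$$ny^*-q_d^*\le C\eta^2/n,\qquad|\kappa_d-n\kappa^*|\le C\eta .$$
Any other integer vector is at distance at least $1-C\eta$ from $n\kappa^*$. For small $\eta$, (5) and (7) now show that all remaining designs have smaller $q^*$. So $n\in\mathcal N$, and the admissible $j$ have bounded gaps. ∎

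Call $\tilde B$ *rational* if it is a positive multiple of a rational matrix. This holds if $\Sigma$ is a multiple of a rational matrix or is of type-$H$.

**Theorem 2.** *Let $k\ge3$ and $t\ge2$. The set $\mathcal N$ has bounded gaps in each of the following cases.*

(i) *$\tilde B$ is rational and persymmetric.*

(ii) *$\tilde B$ is rational and $\mathbb Q(x_1^*,x_2^*)$ is not a cubic field.*

(iii) *$\Sigma$ is arbitrary and $K_\xi$ is the same for all $\xi\in\mathcal P^*$.*

*Proof.* For (iii), apply Lemma 2 with $\kappa_s=K_s$ and $f_s=0$.

For (i) and (ii), rescale so that every $q_s$ has rational coefficients. Under (i), reversing $s$ interchanges the arguments of $q_s$, so $x_1^*=x_2^*$. Thus (i) falls under the first two of the following three cases.

*Case 1: $x^*$ is rational.* The polytope $\mathcal P^*$ is rational and so has a rational point $p$. Whenever $jp$ is integral, $d[jp]$ has $q^*=ny^*$.

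*Case 2: $x^*$ is irrational but lies on a rational line.* Choose rational affine coordinates $(z,w)$ in which $x^*=(z^*,0)$, with $z^*$ irrational.

The strictly convex rational quadratics $q_s(z,0)$, $s\in\mathcal T$, agree at $z^*$, and a convex combination of them has its vertex there. So they are not all equal, and their differences are rational multiples of the minimal polynomial of $z^*$. Fix one of them, $g$. For a suitable multiple $P$ of the minimal polynomial,
$$q_s(z,w)=g(z)+m_sP(z)+(e_s+e_s'z)w+f_sw^2,\qquad s\in\mathcal T,$$
with integers $m_s$ and rationals $e_s,e_s',f_s$. Every $\xi\in\mathcal P^*$ satisfies
$$m_\xi=\theta:=-g'(z^*)/P'(z^*),\qquad e_\xi+e'_\xi z^*=0 .$$
The number $\theta$ is irrational, since $g+\theta P$ has vertex $z^*$.

If $e_\xi'$ is constant on $\mathcal P^*$, Lemma 2 applies with $\kappa_s$ a fixed integer multiple of $(m_s,e_s,e_s')$.

Otherwise, let $p$ be the midpoint of two members of $\mathcal P^*$ with different $e'_\xi$. On real vectors supported where $p$ is positive, consider the rational linear map
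$$Av=\sum v_s(1,m_s,e_s,e_s').$$
Its image contains $(0,0,-z^*,1)$ and $Ap=(1,\theta,-z^*\bar e,\bar e)$, where $\bar e=\sum p_se_s'$. No nonzero rational functional annihilates both vectors, so $A$ is onto $\mathbb R^4$. Hence there is a positive integer $\nu$ such that $Av=b$ has an integer solution for every $b\in\nu\mathbb Z^4$. Since $\ker A$ is rational, every real solution is then within bounded distance of an integer solution.

Fix a large integer $G$, and take integers $i,j$ with $j$ large and $|i-j\theta|<\eta<1$. The vertex of $jg+iP$ is $\tilde z=\pi_1/\pi_2$, with integers $\pi_1$ and $0<\pi_2=O(j)$, and $\tilde z\to z^*$. Let $l$ be an integer nearest to $Gj\bar e/\pi_2$, and put
$$b=\nu(Gj,\,Gi,\,-l\pi_1,\,l\pi_2)=\nu Gj\{Ap+O(1/G)+o(1)\}.$$
If $G$ and then $j$ are large enough, $Av=b$ has a positive integer solution. For $d=d[v]$, both partial derivatives of $q_d$ vanish at $(\tilde z,0)$. Thus $q_d^*=\min_zq_d(z,0)$.

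Every design $d'$ on $\mathcal T$ of the same size $n=\nu t!Gj$ satisfies
$$q_{d'}^*\le\min_z\{ng+m_{d'}P\},\qquad ny^*-\min_z\{ng+m_{d'}P\}\asymp(m_{d'}-n\theta)^2/n .$$
Here $m_{d'}$ is an integer, and $|m_d-n\theta|<\nu t!G\eta$. For small $\eta$, these relations and (5) give $q_d^*=y_n$. The admissible $j$ have bounded gaps.

*Case 3: $x^*$ lies on no rational line.* Let $V$ be the rational span of the differences of the $q_s$, $s\in\mathcal T$. Its nonzero elements vanish at $x^*$, so they are quadratics irreducible over $\mathbb Q$.

Suppose $\dim V\ge3$. Then evaluation at $x^*$ has rank at most three on the six-dimensional space of rational polynomials of degree at most two. The span of the independent numbers $1,x_1^*,x_2^*$ is then closed under multiplication, so it is a cubic field. This is excluded.

If $\dim V=1$, a generator has nonzero gradient at $x^*$, because one of its partial derivatives defines a rational line. If $\dim V=2$, two generators are coprime, so by Bézout's theorem they have at most four common zeros counted with multiplicity. The point $x^*$ has at least three conjugates, all with the same multiplicity, which must therefore be one. So the two gradients at $x^*$ are independent.

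It follows that $q\mapsto\nabla q(x^*)$ is injective on the real span of $V$. Hence $q_\xi$ is the same polynomial for all $\xi\in\mathcal P^*$. Apply Lemma 2 with $f_s=0$ and $\kappa_s$ a fixed integer multiple of the coefficient vector of $q_s$. ∎

**Corollary 1.** *Let $k\ge3$ and $t\ge2$. Suppose $\Sigma$ is of type-$H$, or is stationary with rational correlations. For a set of $n$ with bounded gaps, universally optimal designs exist in $\Omega_{n,k,t}$, and they are precisely the solutions of (4).*

The next result shows how common condition (iii) is. Let $\Gamma_k$ be the set of $x$ for which $M(x)$ is singular or $M(x)^{-1}1_k$ has a zero entry. It is an algebraic curve depending only on $k$. By the Neumann series, it misses the region $|x_1|+|x_2|<1/2$.

**Proposition 1.** *For Lebesgue almost every $\Sigma$, either condition (iii) holds or $x^*\in\Gamma_k$.*

*Proof.* As a function of $\Sigma$, $y^*=\max_\xi q_\xi^*$ is locally Lipschitz, hence differentiable almost everywhere. At a point of differentiability, all $q_\xi^*$ with $\xi\in\mathcal P^*$ have the same gradient in $\Sigma$. By (1), this gradient is $-\tilde BM(K_\xi-J_k/t)M'\tilde B$, where $M=M(x^*)$.

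The difference $D$ of two such $K_\xi$ therefore satisfies $MDM'=1_kv'+v1_k'$ for some $v$. If $x^*\notin\Gamma_k$, then $D=uw'+wu'$, where $u=M^{-1}1_k$ has no zero entry. Since $D$ has zero diagonal, $w=0$. ∎

## 4. The system for type-$H$ covariance matrix

In this section and the next, $\tilde B=B_k$ and $t\ge k\ge4$. Define
$$\alpha_1=k^2-3k+3-\frac{k-2}t,\qquad\alpha_2=k^2-k-1-\frac kt,\qquad\Delta=(2k-3)^2-8,$$
$$F(z,w)=\tfrac12k(k-1)-2(k-1)z+\alpha_1z^2+\alpha_2w^2,\qquad P(z)=-1+(2k-3)z-2z^2,$$
$$z^*=\frac{2k-3-\sqrt\Delta}4,\qquad\theta=\frac{2(k-1-\alpha_1z^*)}{\sqrt\Delta}=\frac{\alpha_1}2-\frac{(2k-3)\alpha_1-4(k-1)}{2\sqrt\Delta}.$$
Note that $\alpha_1>(k-1)(k-2)$, $\alpha_2\ge10$ and $\alpha_2>\alpha_1+1$. Since $(2k-4)^2<\Delta<(2k-3)^2$, both $z^*$ and $\theta$ are irrational. Also $P(z^*)=0$ and $1/(2k-3)<z^*<1/(2k-4)$, which gives $0<\theta<1$.

Let $\mathcal T_0$ be the set of sequences $(t_1\cdots t_k)$ with no coincidences other than possibly $t_1=t_2$ and $t_{k-1}=t_k$. For a design, let $m$ count the pairs of adjacent plots with equal treatments. Let $b$ count those in positions $(k-1,k)$, and put $a=m-b$.

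**Lemma 3.** *Let $x=(z+w,z-w)'$ with $|w|<z\le k^{-1/2}$. Then*
$$\tfrac k2q_d(x)\le nF(z,w)+mP(z)-(a-b)w(1+2z), \tag{8}$$
*strictly unless $d$ is supported on $\mathcal T_0$. If it is, equality holds for all $x$.*

*Proof.* The column sums $\omega_j$ of $M$ are $1+x_1,\,1+2z,\ldots,1+2z,\,1+x_2$, and $W=M'M-\omega\omega'/k$. The entries of $M'M$ at distances one and two from the diagonal are $2z$ and $x_1x_2$, and those further out are zero. Expanding (1),
$$\tfrac k2q_s(x)=F(z,w)+\sum_{i<j,\ t_i=t_j}kW_{ij}.$$
Here $kW_{12}=P(z)-w(1+2z)$ and $kW_{k-1,k}=P(z)+w(1+2z)$. In the stated region, the other adjacent pairs have $W_{ij}<W_{12}$. Nonadjacent pairs have $W_{ij}<x_1x_2-1/k\le0$. ∎

A measure on $\mathcal T_0$ with $a/n=b/n=\theta/2$ has minimizer $(z^*,z^*)'$. So Lemma 3 recovers $x^*=(z^*,z^*)'$, $y^*=2F(z^*,0)/k$ and $\mathcal T=\mathcal T_0$, in agreement with Kunert and Martin (2000) and Kunert and Mersmann (2011).

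For $0\le m\le n$, let $\epsilon_m=0$ if $m$ is even and $\epsilon_m=1/(n\alpha_2)$ if $m$ is odd. Put
$$z_m=\frac{2n(k-1)-(2k-3)m+\epsilon_m}{2(n\alpha_1-2m-\epsilon_m)},\qquad w_m=\frac{\epsilon_m(1+2z_m)}2,$$
$$h(m)=\tfrac12nk(k-1)-m-\tfrac14\epsilon_m-(n\alpha_1-2m-\epsilon_m)z_m^2 .$$

A *type I orthogonal array* is an $N\times k$ array on $t$ symbols in which any two columns contain only ordered pairs of distinct symbols, each equally often. One can always take $N=t!/(t-k)!$. If $t$ is a prime power, one can take $N=t(t-1)$.

**Theorem 3.** (i) *For every $n\ge1$, $y_n=(2/k)\max_{0\le m\le n}h(m)$. A design has $q_d^*=y_n$ if and only if it is supported on $\mathcal T$, $|a-b|\le1$, and $m$ maximizes $h$. In that case*
$$x_d=(z_m+(a-b)w_m,\ z_m-(a-b)w_m)'.$$

(ii) *If $n\ge10$ and the integer $m$ nearest to $n\theta$ is even, then $m$ is the unique maximizer. In that case*
$$\mathcal X_n=\{(z_m,z_m)'\},\qquad y_n=ny^*-\frac{\Delta(m-n\theta)^2}{2k(n\alpha_1-2m)}.$$

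(iii) *Suppose a type I orthogonal array with $N$ rows exists. Then $\mathcal N$ contains every multiple $n$ of $N$ for which $n\theta$ is within $1/2$ of a multiple of $2N$. These $n$ have density $1/(2N^2)$, and the smallest is at most $4N^2$.*

*Proof.* (i) Let $m\le n$. When $|a-b|\le1$, minimizing the right side of (8) over $w$ leaves
$$nF(z,0)+mP(z)-\epsilon_m(1+2z)^2/4. \tag{9}$$
This has minimum $h(m)$, attained at $z_m$, and the corresponding $w$ is $(a-b)w_m$.

We check that $(z_m,\pm w_m)$ lies in the region of Lemma 3. We have $z_m\ge1/(2\alpha_1)>1/\{2(n\alpha_2-1)\}$, which gives $w_m<z_m$. At $z_0=(k-1)/\alpha_1<1/2$, the derivative of (9) is at least $3m-2\epsilon_m\ge0$. Hence $z_m\le z_0<1/(k-2)\le k^{-1/2}$.

Evaluating (8) at $(z_m,\operatorname{sign}(a-b)w_m)$ now gives $kq_d^*/2\le h(m)$ for any design with this $m$. The inequality is strict if $d$ is not supported on $\mathcal T$, or if $m$ is odd and $|a-b|>1$. It is also strict if $m$ is even and $a\ne b$, because the derivative in $w$ is then nonzero. In all other cases it is an equality, and such designs exist.

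For $m>n$, evaluate (8) at $(z_n,0)$. Since $\epsilon_n\le0.1$,
$$(2k-3)z_n\le\frac{1.1(2k-3)}{2\alpha_1-4.2}<\frac34 .$$
So $P(z_n)<-1/4$, and $kq_d^*/2\le h(n)+\epsilon_n-1/4<h(n)$.

(ii) For $0\le l\le2n$,
$$\min_z\{nF(z,0)+lP(z)\}=\tfrac k2ny^*-L(l),\qquad L(l)=\frac{\Delta(l-n\theta)^2}{4(n\alpha_1-2l)}. \tag{10}$$
For $l\le n$, $h(l)$ equals this minimum if $l$ is even, and is smaller by at least $1/(4n\alpha_2)$ if $l$ is odd.

Put $D=n\alpha_1-2m\ge n(\alpha_1-2)>nk(k-3)$, so that $L(m)\le\Delta/(16D)$. If $|l-m|\ge2$, then $L(l)\ge9\Delta/(16n\alpha_1)>L(m)$. If $|l-m|=1$, then
$$L(l)+\frac1{4n\alpha_2}\ge\frac\Delta{16(D+2)}+\frac1{4n\alpha_2}>\frac\Delta{16D}.$$
The last step uses $n\alpha_2\Delta<2D^2$, which follows from $n\ge10$ and $\alpha_2\Delta<k(k-1)(2k-3)^2\le20k^2(k-3)^2$.

(iii) Write $n=Nj$ and $m=2Ni$, and note that $n\ge12$. Take $j$ copies of the array, with rows as blocks. In $i$ of the copies, overwrite column $1$ by column $2$, and column $k$ by column $k-1$. The design is pseudo symmetric and supported on $\mathcal T$, with $a=b=m/2$. By (i) and (ii), it has $q_d^*=y_n$.

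The condition on $j$ is that $j\theta/2$ lie within $1/(4N)$ of an integer. Weyl's equidistribution theorem gives the density, and Dirichlet's approximation theorem gives such a $j\le4N$. ∎

## 5. Nonexistence of universally optimal designs

When the approximate optimum is attained with $n$ blocks, it is attained at every multiple of $n$. One might hope to strengthen Theorem 2 likewise, to all large multiples of some integer. This is false, even if we allow designs that do not solve (4).

**Theorem 4.** *Let $\Sigma$ be of type-$H$ and $t\ge k\ge4$, and suppose that $t-1$ does not divide $4\Delta$. For every positive integer $N$, there is a set of multiples $n$ of $N$, of positive density, for which no design is both $T$-optimal and $E$-optimal in $\Omega_{n,k,t}$. For these $n$ no universally optimal design exists.*

*Proof.* We may assume that $2\cdot t!$ divides $N$. Let $G\equiv1\pmod N$ be a large integer. Consider the multiples $n$ of $GN$ for which there is an integer $a$ with
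$$a\equiv2tG\pmod{GN},\qquad|2a-n\theta|\le1/4 .$$
By Weyl's theorem they have positive density. We fix $G$ and then let $n\to\infty$. Implied constants depend only on $k$ and $t$.

Put $m=2a$ and
$$z=z_m=\frac{n(k-1)-(2k-3)a}{n\alpha_1-4a}.$$
All matrices below are evaluated at $x=(z,z)'$. Let $r$ be the reduced denominator of $z$. Both terms of the fraction are multiples of $G$, so $r=O(n/G)$. Since $z\to z^*$, we have $r\to\infty$.

*Step 1: a competitor for the $E$-criterion.* Both $n$ and $a-2t$ are multiples of $t!$. Let $d_0$ spread $a-2t$ blocks evenly over the sequences in $\mathcal T$ with both ends doubled, and spread the rest evenly over the binary sequences (those without repeats). By Lemma 1 and (10),
$$C_{d_0}=\{y_n-O(1/n)\}B_t/(t-1). \tag{11}$$

*Step 2: a competitor for the $T$-criterion.* We construct $d_2$ with
$$\operatorname{tr}C_{d_2}=y_n-O\{1/(nr^2)\}. \tag{12}$$

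Label the treatments by $\mathbb Z_t$. In $d_0$, replace the $2t$ blocks $e\pm(0,1,\ldots,k-1)$, $e\in\mathbb Z_t$, by the blocks $e\pm(0,0,1,\ldots,k-3,k-3)$. The resulting design $d_1$ has $q^*_{d_1}=y_n$ and $x_{d_1}=x$, by Theorem 3.

For a design invariant under reversal, both blocks of $Z_d$ equal $Y_dB_t/2$, where
$$Y_s=T_s'(H+H')B_kMT_s .$$
The design $d_1$ is invariant under reversal and under the relabelings $i\mapsto e\pm i$. So $Y_{d_1}B_t$ is a symmetric circulant with zero row sums. Its trace is zero because $\nabla q_{d_1}(x)=0$, and hence its diagonal is zero. It differs by $O(1)$ from $Y_{d_0}B_t$, a multiple of $B_t$, and so it is itself $O(1)$.

We reduce this residual by trades, in the manner of Graver and Jurkat (1973). Let $i,j,l,p$ be distinct treatments, and let $u=e_i-e_j$ and $v=e_l-e_p$, where the $e_i$ are unit vectors. Let $s$ be a binary sequence with these treatments in its first four positions. Add $s$ and $(ij)(lp)s$, remove $(ij)s$ and $(lp)s$, and do the same with their reversals. This leaves $q_d$ unchanged. The two transpositions act as $I-uu'$ and $I-vv'$, so $Y_d$ changes by
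$$2(u'Y_sv)uv'+2(v'Y_su)vu'.$$
With $\zeta=(1,2,\ldots,2,1)'$, we have
$$(H+H')B_kM=(H+H')+z(H+H')^2-\zeta(1_k+z\zeta)'/k .$$
Hence $u'Y_sv=v'Y_su$, and the common value is as follows.

* If $s$ begins $(i,j,l,p)$, it is $2z-1$ for $k\ge5$ and $9z/4-1$ for $k=4$.
* If $s$ begins $(i,l,p,j)$, it is $2-2z$.

For every $k$, both $10$ and $10z$ are fixed integer combinations of these two values. The multiples of $z$ modulo one run through all multiples of $1/r$. Thus $O(r)$ trades and inverse trades produce any bounded multiple of $uv'+vu'$ to within $O(1/r)$.

The matrices $uv'+vu'$ span the symmetric matrices with zero diagonal and zero row sums. Indeed, if such a matrix $U$ is orthogonal to all of them, then $U_{il}-U_{jl}$ is independent of $l\notin\{i,j\}$. Summing over $l$ shows that it is zero, whence $U=0$.

So $O(r)=O(n/G)$ trades turn $d_1$ into $d_2$ with $Z_{d_2}=O(1/r)$. Each binary sequence occurs at least $n/(2\cdot t!)$ times in $d_0$. For large $G$ it still occurs at least $n/(4\cdot t!)$ times in $d_2$. Thus $d_2$ is a design, and $E_{d_211}\ge cnI$. Now (3) gives (12).

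*Step 3: a design optimal for both criteria.* Suppose $d$ is $T$-optimal and $E$-optimal. By (12), $q_d^*\ge y_n-o(1/n)$.

By (5), $d$ is supported on $\mathcal T$. By (10) and $|m-n\theta|\le1/4$, we have $L(l)\ge L(m)+c/n$ for $l\ne m$, so $d$ has exactly $m$ equal adjacent pairs. Unequal numbers at the two ends would lower $kq_d^*/2$ by at least $1/(4n\alpha_2)$, by (8). Hence $q_d^*=y_n$ and $x_d=x$.

Since $E_{d11}=O(n)$ and the columns of $Z_d$ lie in its range, (3) and (12) give $Z_d=O(1/r)$. By (11), every eigenvalue of $C_d$ on contrasts is at least $y_n/(t-1)-O(1/n)$, while their sum is at most $y_n$. Writing $Z_1,Z_2$ for the blocks of $Z_d$, we obtain from (2)
$$S_d+zB_t(Z_1+Z_2)=y_nB_t/(t-1)+O(1/n).$$

The matrices $kt^2rS_d$ and $kt^2rB_t(Z_1+Z_2)$ are integral, and the second is $O(1)$. Subtracting their entries at two off-diagonal positions gives integers $\delta_1,\delta_2$ with
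$$\delta_2=O(1),\qquad\delta_1+z\delta_2=O(r/n)=O(1/G).$$
As $z$ tends to the irrational $z^*$, this forces $\delta_1=\delta_2=0$ once $G$ and then $n$ are large.

So $S_d$ has constant off-diagonal entries. It has zero row sums, and it has trace $y_n$ because $\nabla q_d(x)=0$. Therefore $S_d=y_nB_t/(t-1)$. Now
$$S_d(e_1-e_2)=\{C_{d00}+z(C_{d01}+C_{d02})\}(e_1-e_2),$$
and each $kC_{d0j}$ is integral. Hence
$$ky_n/(t-1)\in\mathbb Z+z\mathbb Z. \tag{13}$$

Write $z=\pi_1/\pi_2$ with the integers $\pi_1=\{n(k-1)-(2k-3)a\}/2$ and $\pi_2=(n\alpha_1-4a)/2$. By (13), $t-1$ divides $\pi_2ky_n$. Modulo $t-1$ we have $n/2\equiv n\alpha_1/2\equiv0$ and $a\equiv2$. Thus
$$\pi_2ky_n=\pi_2\{nk(k-1)-4a\}-4\pi_1^2\equiv8a^2-(2k-3)^2a^2\equiv-4\Delta .$$
This contradicts the hypothesis. ∎

**Remark 2.** Two questions are not settled here. We do not know whether $\mathcal N$ is infinite for the covariance matrices outside Theorem 2. Nor do we characterize universal optimality for every $n\notin\mathcal N$.

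## 6. Examples

Let $\Sigma=I_5$ and $k=t=5$, so that $\theta\approx0.67145$. For $n=60$ we have $n\theta\approx40.29$. Theorem 3 gives
$$m=40,\qquad z_m=25/166,\qquad y_{60}=18092/83 .$$
For each $u,v\in\mathbb Z_5$ with $v\neq0$, take the block $u+v(0,1,2,3,4)$ twice and the block $u+v(1,1,2,3,3)$ once. This design has $C_d=(4523/83)B_5$ and is universally optimal in $\Omega_{60,5,5}$. Its trace falls short of $60y^*$ by about $0.0005$, so the equations for measures cannot certify it. All universally optimal designs of this size are given by (4) with $x_1=x_2=25/166$.

For $k=5$ and $t=7$, we have $126\,\theta\approx83.60$. So Theorem 3(iii) applies with $N=42$ and $n=126$.

For $k=t=4$, we have $408\,\theta\approx311.72$, so it applies with $N=12$ and $n=408$. Here $t-1=3$ does not divide $4\Delta=68$. By Theorem 4, infinitely many multiples of $408$ admit no universally optimal design, although $408$ itself does.

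Finally, Corollary 1 covers AR(1) and MA(1) errors with any rational parameter, for all $k\ge3$ and $t\ge2$. This includes the tridiagonal covariance matrix with neighbor correlation $0.5$, for which Zheng (2015, Section 6) found efficient designs numerically.
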